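\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\RR{{\mathrm{RR}}}
\def\calf{{\cal F}}
\def\calz{{\cal Z}}
\def\pf{\noindent {\bf Proof}\hspace{0.2cm}}

\numberwithin{equation}{section}

\begin{document}

\thispagestyle{empty}
\begin{center}
{\large\bf GROWTH AND DIMENSION OF NONCOMMUTATIVE SPACES:}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf A SIMPLE $C^\ast$-ALGEBRA OF INTERMEDIATE GROWTH}
\end{center}

\vspace{0.5cm}

\begin{abstract}
We construct a simple unital $C^\ast$-algebra of intermediate growth.
It has three generators whose $\ast$-monomials of degree at most $n$
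span a space of dimension at most $\exp(n^{9/10})$ for large $n$, and
it has no finite system of generators of polynomial growth. The
algebra has a unique trace and its weak closure is the hyperfinite
factor of type II$_1$. Its real rank, stable rank and nuclear
dimension are infinite, and it does not have strict comparison. Thus
subexponential growth, which implies nuclearity by a theorem of
Kirchberg and Vaillant, puts no bound on the topological dimension
of a noncommutative space, even when its algebra is simple and
unital. The lower bound on the growth comes from an Euler class. The
upper bound comes from a choice of generators in which the coordinates
added at each stage of an inductive limit are screened from one
another by long chains of constant matrices.
\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

\noindent Most noncommutative spaces which can be written down are
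given as involutive algebras, by generators and relations. Such an
algebra can be studied on three levels, each with its own notion of
size:
\begin{itemize}
\item[1)] The algebraic level, where size is the growth with $n$ of
the number of linearly independent monomials of degree at most $n$.

\item[2)] The level of measure theory, where one passes to a von
Neumann algebra and asks whether it is hyperfinite.

\item[3)] The topological level, where one passes to a
$C^\ast$-algebra and asks for its dimension, in the form of the real
rank, the stable rank or the nuclear dimension.
\end{itemize}

\noindent In their study of noncommutative $3$-spheres \cite{cdv},
Connes and Dubois-Violette go from the first level to the other two.
They map the algebra of coordinates to a cross-product twisted by a
line bundle, which gives them control of the $C^\ast$-norm and
exhibits the hyperfinite factor of type II$_1$. Their method uses the
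elliptic curve attached to the algebra. One would like to know how
much of the passage between the three levels is forced by the growth
alone.\\

\noindent For measure theory the answer is known. Kirchberg and
Vaillant \cite{kv}, answering a question of Voiculescu \cite{vo},
proved that subexponential growth implies nuclearity, hence
hyperfiniteness in every representation. For topology, polynomial
growth of degree $d$ bounds the real rank by $d$
(Proposition \ref{lower}). In dynamics the analogous picture is more
complete. Polynomial growth bounds the dynamic asymptotic dimension of
a principal ample groupoid \cite{ab}, and subexponential growth of a
group already gives the comparison property for its actions on
zero-dimensional spaces \cite{dz}. One might therefore expect a simple
unital $C^\ast$-algebra of subexponential growth to have strict
comparison and finite dimension. We show that this is false.

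\begin{theorem}\label{main}
There are a simple unital $C^\ast$-algebra $A$ with a unique tracial
state, and three generators $v,u,y$ of $A$, with the following
properties.

\noindent (i) Let $V$ be the linear span of
$1,v,u,y,v^\ast,u^\ast,y^\ast$. For all large $n$,
$$
\dim V^n\leq \exp(n^{9/10}).
$$

\noindent (ii) For every finite-dimensional self-adjoint subspace
$V'\ni 1$ which generates $A$ as a $C^\ast$-algebra, and every $m$,
one has $n^{-m}\dim V'^{\,n}\to\infty$.

\noindent (iii) The real rank, the stable rank and the nuclear
dimension of $A$ are infinite. The algebra $A$ does not absorb the
Jiang-Su algebra $\calz$ and does not have strict comparison.
\end{theorem}

\noindent Intermediate growth was found for algebras by M.~Smith
\cite{sm} and for groups by Grigorchuk \cite{gr}; for the growth of
simple algebras see \cite{ne}. In those settings all finite generating
sets give the same type of growth. A $C^\ast$-algebra, by contrast,
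contains many unrelated dense subalgebras, and (ii) is a statement
about all of them. To our knowledge $A$ is the first simple
$C^\ast$-algebra shown to have intermediate growth in this intrinsic
sense.\\

\noindent The inductive limit which defines $A$ (section 3) and the
Euler class which gives its real rank (section 4) follow Villadsen
\cite{vi}. The new part is the choice of generators and the estimate
(i), in sections 5 and 6. Generation of such limits is already a
delicate matter. Simple unital AH algebras with diagonal maps are
singly generated \cite{lnr}, but this can fail when the maps are
twisted by line bundles, as they are here (cf.\ the account in
\cite{bcc}).

\noindent The idea of slowing down growth by placing new generators
far apart comes from the embedding theorems of Bartholdi and Erschler
\cite{be} and of Alahmadi, Alsulami, Jain and Zelmanov \cite{aajz}.
There one works in infinite wreath products or infinite matrices, with
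unlimited room. Here the room is limited by the very obstruction which
we want to keep: the Euler class requires that a stage made of
$N\times N$ matrices carry many more than $N$ independent coordinates.
We write these coordinates in a rectangular block which uses only a
small fraction of the rows and columns. Each of these rows and columns
lies at the end of a long chain of constant matrices, and all the
chains are identical. A short word which leaves the block and returns
to it then acts as a scalar (Lemma \ref{screen}). Only long words can
combine the coordinates in new ways, and this gives the estimate.\\

\noindent We do not determine the exact growth of $A$. The lower bound
is only superpolynomial, and the exponent $9/10$ is not claimed to be
optimal. The theorem concerns the general passage from algebra to
topology; about the $3$-spheres themselves we obtain only the easy
Corollary \ref{sphere}.

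\section{Growth and Real Rank}

\noindent Let $A$ be a unital $C^\ast$-algebra. For a subspace
$V\ni 1$ we let $V^n$ be the linear span of the products of $n$
elements of $V$.

\begin{definition}
A \underline{frame} of $A$ is a finite-dimensional self-adjoint
subspace $V\ni 1$ which generates $A$ as a $C^\ast$-algebra. We say
that $A$ has polynomial growth if $\dim V^n=O(n^d)$ for some frame and
some $d$, and subexponential growth if $\log\dim V^n=o(n)$ for some
frame. We say that $A$ has \underline{intermediate growth} if the
second condition holds and the first does not.
\end{definition}

\noindent The theorem of \cite{kv} quoted above states that a
$C^\ast$-algebra of subexponential growth is nuclear.

\noindent Recall from \cite{bp} that the real rank satisfies
$\RR(A)<m$ when the $m$-tuples $(a_1,\ldots,a_m)$ of self-adjoint
elements with $\sum a_r^2$ invertible are dense among all self-adjoint
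$m$-tuples. For $A=C(X)$ it is the covering dimension of $X$.

\begin{proposition}\label{lower}
Assume that $\RR(A)\geq m$. For every frame $V$ there is an integer
$c$ such that
$$
\dim V^{cn}\geq \binom{n+m}{m}\,,\quad \forall n .
$$
\end{proposition}

\pf There is a non-empty open set of self-adjoint $m$-tuples for which
$\sum a_r^2$ is not invertible. It contains a tuple $(a_r)$ with
entries in some $V^c$, and hence the tuples $(a_r-t_r)$ for all small
$t\in\mathbb R^m$. For each such $t$ there is a state $\omega$ which
vanishes on $\sum (a_r-t_r)^2$. The Cauchy-Schwarz inequality gives
$\omega(a\,a_r)=t_r\,\omega(a)$ for all $a\in A$, so that
$$
\omega(a_1^{\alpha_1}\cdots a_m^{\alpha_m})=
t_1^{\alpha_1}\cdots t_m^{\alpha_m}.
$$
Since $t$ ranges over an open set, the ordered monomials in the $a_r$
are linearly independent. $\square$

\begin{corollary}\label{sphere}
The $C^\ast$-algebra of a generic noncommutative $3$-sphere is nuclear
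and has real rank at most $3$.
\end{corollary}

\pf The algebra of coordinates is the quotient of a Sklyanin algebra
by a relation $Q=1$ with $Q$ quadratic \cite{cdv}, and the Sklyanin
algebra has Hilbert series $(1-t)^{-4}$ \cite{ss}. For the obvious
frame, $V^n$ is the image of the sum of the components of degrees $n$
and $n-1$. Thus $\dim V^n=O(n^3)$. $\square$

\section{An Inductive Limit Twisted by Line Bundles}

\noindent We fix the integers
\begin{equation}\label{par}
N_0=1,\qquad b_k=128\,(k+1)\,N_k,\qquad N_{k+1}=b_k\,N_k,\qquad
d_k=k\,N_{k+1}.
\end{equation}
One has $b_{k+1}=\frac{k+2}{k+1}\,b_k^2$, so that
\begin{equation}\label{par2}
b_k^2\leq b_{k+1}\leq 2\,b_k^2\,,\qquad b_{k+3}\leq 128\, b_k^8 .
\end{equation}
The rows and columns of our matrices are indexed by the sets
$$
I_k=\{\,i=(i_0,\ldots,i_{k-1})\;\vert\; 0\leq i_j<b_j\,\},\qquad
\vert I_k\vert=N_k .
$$
We call their elements {\it sites}, and the $i_j$ the {\it digits} of
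the site $i$. The matrix units are denoted by $E_{ii'}$.

\noindent For $j\geq 1$ let $S_j$ be the unit sphere of
$\mathbb C^{d_j+1}$, with coordinates $z_j=(z_{j,a})$,
$0\leq a\leq d_j$. For $k\geq 1$ put
$$
\tilde X_k=S_1\times\cdots\times S_{k-1}\,,\qquad
X_k=\tilde X_k/\mathbb T^{k-1}=
P_{d_1}(\mathbb C)\times\cdots\times P_{d_{k-1}}(\mathbb C),
$$
so that $X_1$ is a point. To a site $i\in I_k$ we attach the character
\begin{equation}\label{char}
\chi_i(t)=t_1\,t_2\cdots t_h
\end{equation}
of $\mathbb T^{k-1}$, where $h$ is the largest index $\geq 1$ with
$i_h\neq 0$. If there is no such index, $\chi_i=1$. We let $A_k$ be
the algebra of continuous maps $f:\tilde X_k\to M_{I_k}(\mathbb C)$
such that
\begin{equation}\label{equiv}
f_{ii'}(tz)=\chi_i(t)\,\overline{\chi_{i'}(t)}\,f_{ii'}(z)\,,\quad
\forall t\in\mathbb T^{k-1}.
\end{equation}
This is the algebra of endomorphisms of a sum of $N_k$ line bundles on
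$X_k$. In particular $A_1=M_{b_0}(\mathbb C)$.

\noindent Choose points $x_k\in\tilde X_k$ such that, for each $j$,
the projections to $\tilde X_j$ of the $x_k$, $k\geq j$, are dense.
Decomposing $I_{k+1}$ according to the last digit $i_k$, we embed
$A_k$ in $A_{k+1}$ by
\begin{equation}\label{conn}
f\mapsto {\rm diag}\,\big(f(z_1,\ldots,z_{k-1}),\,f(x_k),\ldots,
f(x_k)\big).
\end{equation}
The first block is the one with $i_k=0$. The others are constant, and
they satisfy (\ref{equiv}) because all sites with $i_k\neq 0$ have the
same character. We let $A$ be the inductive limit and regard the $A_k$
as unital subalgebras of $A$.

\begin{proposition}\label{simple}
The algebra $A$ is simple and has a unique tracial state.
\end{proposition}

\pf A non-zero closed ideal contains a non-zero element $f$ of some
$A_j$. Choose $k\geq j$ such that $f$ does not vanish at the
projection of $x_k$. As an element of $A_k$ it then satisfies
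$f(x_k)\neq 0$, so as an element of $A_{k+1}$ it vanishes nowhere.
Hence it generates $A_{k+1}$ as an ideal.

\noindent The tracial states of $A_{k+1}$ are the averages over
$X_{k+1}$ of the normalised matrix trace ${\rm tr}$. A weak limit of
such states is a tracial state of $A$. By (\ref{conn}) any tracial
state $\tau$ of $A$ satisfies
$\vert\tau(f)-{\rm tr}\,f(x_k)\vert\leq 2\,\|f\|/b_k$ for $f\in A_k$.
Letting $k\to\infty$ with $f$ fixed gives uniqueness. $\square$

\section{The Euler Class and the Dimension of $A$}

\noindent The following argument is Villadsen's \cite{vi}, adapted to
our line bundles and to self-adjoint elements.

\begin{theorem}\label{rank}
The real rank of $A$ is infinite.
\end{theorem}

\pf Let $m\geq 1$, $k=m+1$, and let $o$ be the site whose digits all
vanish. The column of index $o$ of a self-adjoint matrix of size $N_k$
is an arbitrary vector of $W=\mathbb R\oplus\mathbb C^{N_k-1}$. Let
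$B$ be the closed unit ball of $W^m$. Since
$$
\dim B=m\,(2N_k-1)<2\,d_{k-1}\leq \dim X_k\,,
$$
we can embed $B$ in $X_k$, and lift this embedding to $\tilde X_k$.
The restriction map from $A_k$ to $C(B,M_{I_k}(\mathbb C))$ is onto.
Hence there are self-adjoint $a_1,\ldots,a_m\in A_k$ such that, at the
point $w=(w_1,\ldots,w_m)$ of $B$, the column of index $o$ of $a_r$ is
$w_r$.

\noindent Suppose that there are self-adjoint $a'_r\in A$ with
$\|a'_r-a_r\|<1/m$ and $\sum a'^{\,2}_r$ invertible. Both conditions
are open, so we may assume that $a'_r\in A_K$ for some $K>k$. The sum
is then invertible in $A_K$.

\noindent Restrict the columns of index $o$ of the $a'_r$ to
$B\times S_k\times\cdots\times S_{K-1}$ and consider their behaviour
under $t_k,\ldots,t_{K-1}$. The $N_k$ entries of a column with
$i_k=\cdots=i_{K-1}=0$ are invariant. For $k\leq h<K$ there are
$N_{h+1}-N_h$ entries which transform by $t_k\cdots t_h$. Put
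$$
Y=\prod_{h=k}^{K-1}P_{d_h}(\mathbb C)\,,\qquad
F=\bigoplus_{h=k}^{K-1}({\cal L}_k\otimes\cdots\otimes
{\cal L}_h)^{\oplus\, m\,(N_{h+1}-N_h)},
$$
where ${\cal L}_h$ is the dual of the tautological line bundle of
$P_{d_h}(\mathbb C)$. The $m$ columns together form a section $s$ of
$W^m\oplus F$ over $B\times Y$. This section vanishes nowhere, because
$\sum a'^{\,2}_r$ is invertible.

\noindent The columns of the $a_r$ form the section $s_0=(w,0)$, and
$\|s-s_0\|<1$. On $\partial B\times Y$ the linear homotopy from $s$ to
$s_0$ therefore has no zero. It follows that the relative Euler class
defined by $s_0$ in $H^\ast(B\times Y,\partial B\times Y)$ vanishes.
This class is the cross product of a generator of
$H^{\dim B}(B,\partial B)$ with the Euler class $e(F)$, so $e(F)=0$.

\noindent But with $\xi_h=c_1({\cal L}_h)$ one has
$H^\ast(Y)=\mathbb Z[\xi_k,\ldots,\xi_{K-1}]/(\xi_h^{d_h+1})$ and
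$$
e(F)=\prod_{h=k}^{K-1}(\xi_k+\cdots+\xi_h)^{m\,(N_{h+1}-N_h)} .
$$
The monomial $\prod\xi_h^{m(N_{h+1}-N_h)}$ occurs here with a positive
coefficient, and it is non-zero since $m\,N_{h+1}\leq d_h$. This
contradiction shows that $\RR(A)\geq m$. $\square$

\section{Three Generators}

\noindent We say that a site has {\it level} $k\geq 1$ when
\begin{equation}\label{level}
i_j=b_j-1\quad \forall j\leq k-2\,,\qquad 1\leq i_{k-1}<b_{k-1}/2 .
\end{equation}
A site has at most one level, which is read off from its first
non-maximal digit. Let $q_k\in A_k$ be the diagonal projection on the
sites of level $k$. The $q_k$ are mutually orthogonal in $A$.

\noindent A site of level $k$ in $I_{k+1}$ is determined by its last
two digits $(\alpha,\beta)=(i_{k-1},i_k)$. We use these sites to
define two elements of $q_kA_{k+1}q_k$.

\noindent The first is the {\it chain} $u_k$. It is the truncated
shift which sends $(1,\beta)$ to $(1,\beta+1)$ for
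$1\leq\beta\leq b_k-2$ and vanishes on all other sites. It links the
constant blocks of (\ref{conn}) one after the other.

\noindent The second carries the coordinates of $S_k$. Among the sites
of level $k$ with $\alpha\geq 2$, call {\it sources} those with
$\beta=0$ and {\it targets} those with $1\leq\beta<b_k/2$. No target
lies in the second half of the constant blocks. The number of pairs
formed by a target and a source is
$$
(b_{k-1}/2-2)^2\,(b_k/2-1)\;\geq\; b_{k-1}^2\,b_k/64\;=\;
2\,k\,N_{k+1}\;>\;d_k .
$$
We can thus choose distinct pairs $(\mu_a,\nu_a)$, $0\leq a\leq d_k$,
with $\mu_a$ a target and $\nu_a$ a source, and set
\begin{equation}\label{yk}
y_k=\sum_a z_{k,a}\,E_{\mu_a\nu_a}.
\end{equation}
The character of a source is $t_1\cdots t_{k-1}$ and that of a target
is $t_1\cdots t_k$. Hence $y_k\in A_{k+1}$. One has $\|y_k\|\leq 1$
and $y_k^2=0$, and the supports of $u_k$ and $y_k$ are disjoint.

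\noindent Let $v$ be the truncated shift which generates
$A_1=M_{b_0}(\mathbb C)$, and put
\begin{equation}\label{gen}
u=\sum_{k\geq 1}2^{-k}\,u_k\,,\qquad y=\sum_{k\geq 1}2^{-k}\,y_k .
\end{equation}

\begin{proposition}\label{generate}
The elements $v,u,y$ generate the $C^\ast$-algebra $A$.
\end{proposition}

\pf Let $C$ be the $C^\ast$-algebra which they generate. It contains
$A_1$. Assume that it contains $A_k$. It then contains $q_k$, hence
also $u_k=2^kq_k\,u\,q_k$ and $y_k=2^kq_k\,y\,q_k$.

\noindent The chain $u_k$ generates all matrix units between the sites
$(1,\beta)$, $\beta\geq 1$. Multiply these on both sides by elements
of $A_k$. Since evaluation at $x_k$ maps $A_k$ onto
$M_{I_k}(\mathbb C)$, we find that $C$ contains all constant matrices
supported on the sites of $I_{k+1}$ with $i_k\neq 0$. If $e$ is the
projection on these sites, $C$ also contains $(1-e)A_k$, which is a
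copy of $A_k$.

\noindent In particular $C$ contains the matrix units between any two
targets and between any two sources. Fix a target $\mu$ and a source
$\nu$. From (\ref{yk}) we get $z_{k,a}E_{\mu\nu}\in C$ for all $a$.
Thus $C$ contains $\bar z_{k,a}\,z_{k,a'}E_{\nu\nu}$ as well as
$C(X_k)\,E_{\nu\nu}$. By the Stone-Weierstrass theorem it contains
$$
C(X_{k+1})\,E_{\nu\nu}=E_{\nu\nu}\,A_{k+1}\,E_{\nu\nu}.
$$
The ideal of $C\cap A_{k+1}$ generated by $E_{\nu\nu}$ contains $1-e$.
It also contains
$$
E_{\mu\mu}=\sum_a (z_{k,a}E_{\mu\nu})\,E_{\nu\nu}\,
(z_{k,a}E_{\mu\nu})^\ast ,
$$
and hence $e$. So $1=\sum g_l\,E_{\nu\nu}\,g'_l$ with
$g_l,g'_l\in C\cap A_{k+1}$, and any $f\in A_{k+1}$ can be written
$$
f=\sum_{l,l'} g_l\,(E_{\nu\nu}\,g'_l\,f\,g_{l'}\,E_{\nu\nu})\,g'_{l'}
\in C .
$$
The result follows by induction. $\square$

\section{Screening and the Growth Estimate}

\noindent We call $v,u,y$ and their adjoints the {\it letters}, and
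let $V$ be the frame which they span together with $1$. For a letter
$g$ we write
$$
g=g_{<k}+g_{\geq k}
$$
by splitting the sums (\ref{gen}) at the index $k$, with $v_{<k}=v$
and $v_{\geq k}=0$. The $g_{<k}$ belong to $A_k$. Together with $1$
they span a subspace $V_k\subset A_k$.

\noindent For $k\geq 3$ let $p_k\in A_{k-1}$ be the diagonal
projection on the site whose digits $i_0,\ldots,i_{k-2}$ are all
maximal, and put
\begin{equation}\label{Lk}
L_k=b_{k-2}/2-1 .
\end{equation}
By (\ref{level}) one has $q_j\leq p_k$ for all $j\geq k$, so that
\begin{equation}\label{supp}
g_{\geq k}=p_k\,g_{\geq k}\,p_k .
\end{equation}
The generators were chosen to make the following lemma true.

\begin{lemma}\label{screen}
Let $k\geq 3$ and let $w$ be a word of length at most $L_k$ in the
$g_{<k}$. Then $p_k\,w\,p_k\in\mathbb C\,p_k$.
\end{lemma}

\pf We work in $A_k$. For $0\leq\alpha<b_{k-1}$ let $T_\alpha$ be the
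set of sites with $i_{k-1}=\alpha$ and $i_{k-2}\geq b_{k-2}/2$. Each
$T_\alpha$ contains exactly one site in the support of $p_k$, and all
such sites arise in this way. The $g_{<k}$ are linear combinations of
the following elements and of their adjoints.
\begin{itemize}
\item[a)] The elements $u_{k-1}$, $y_{k-1}$ and $y_{k-2}$. These are
supported on sites with $i_{k-2}<b_{k-2}/2$. Their rows and columns
indexed by $T_\alpha$ vanish.

\item[b)] The chain $u_{k-2}$. This is a constant matrix which changes
only the digit $i_{k-2}$, by one unit, in a way which does not depend
on $i_{k-1}$.

\item[c)] The elements $v$ and $u_j,y_j$ for $j\leq k-3$. These belong
to $A_{k-2}$, so they preserve the digits $i_{k-2}$ and $i_{k-1}$. By
(\ref{conn}) they act on each block with $i_{k-2}\neq 0$ through their
value at the fixed point $x_{k-2}$.
\end{itemize}
An entry of $w$ is a sum over paths of sites. A path with a non-zero
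contribution which starts in the support of $p_k$ starts with
$i_{k-2}=b_{k-2}-1$ and takes at most $L_k$ steps. By a), b) and c) it
stays in a single $T_\alpha$. Hence $p_k\,w\,p_k$ is diagonal, and its
entries can be computed from the compressions of the $g_{<k}$ to the
$T_\alpha$. These compressions depend neither on $\alpha$ nor on the
point of $\tilde X_k$. $\square$

\begin{lemma}\label{normal}
Let $k\geq 3$. Every word of length at most $n$ in the letters is a
linear combination of products
\begin{equation}\label{nf}
w_0\,h_1\,w_1\,h_2\cdots h_r\,w_r
\end{equation}
of total length at most $n$, where the $w_l$ are words in the
$g_{<k}$, the $h_l$ are non-empty words in the $g_{\geq k}$, and
$w_1,\ldots,w_{r-1}$ have length greater than $L_k$. In particular
$r\leq 1+n/L_k$, and $r\leq 1$ if $n\leq L_k$.

\noindent For $K>k$ the same holds for words in the $g_{<K}$, with
$g_{<K}-g_{<k}$ in place of $g_{\geq k}$.
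\end{lemma}

\pf Split each letter and expand. By (\ref{supp}), which holds equally
for $g_{<K}-g_{<k}$, an inner word $w_l$ can be replaced by
$p_k\,w_l\,p_k$. If its length is at most $L_k$, Lemma \ref{screen}
replaces it by a scalar, and $h_l$ merges with $h_{l+1}$. $\square$\\

\noindent The factors $h_l$ are few in number, because the
contributions of different levels to them do not interact.

\begin{lemma}\label{high}
Let $h$ be a word of length $l\geq 1$ in $u,u^\ast,y,y^\ast$.

\noindent (i) One has
$h(u_{\geq k},y_{\geq k})=\sum_{j\geq k}2^{-jl}\,h(u_j,y_j)$, and
similarly for the sums over $k\leq j<K$. The terms vanish unless $h$
is a word in $u,u^\ast$ or an alternating word in $y,y^\ast$.

\noindent (ii) The span $H_k(n)$ of the words of length at most $n$ in
the $g_{\geq k}$, the empty word included, has dimension at most
$(2n+1)^4$.
\end{lemma}

\pf The supports of the $u_j$ and $y_j$ are all disjoint and
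$y_j^2=0$. This gives (i). A word in $u,u^\ast$ describes a walk on
$\mathbb Z$ starting at $0$. Its value on a truncated shift depends
only on the end point, the minimum and the maximum of this walk.
Taking the length into account we get at most $n\,(2n+1)(n+1)^2$
elements. There are $2n$ alternating words in $y,y^\ast$ and one empty
word, and (ii) follows. $\square$\\

\noindent Lemma \ref{normal} gives
$V^n\subset V_K^n\,H_K(n)\,V_K^n$ when $n\leq L_K$. Thus
\begin{equation}\label{step1}
\dim V^n\leq (2n+1)^4\,(\dim V_K^n)^2\,,\qquad \forall n\leq L_K ,
\end{equation}
and the problem is reduced to a finite stage.

\noindent The matrix entries of the elements of $V_K^n\subset A_K$ are
polynomial functions on $S_1\times\cdots\times S_{K-1}$. For
$1\leq j<K$ let $\calf_j$ be the linear span of the functions on $S_j$
obtained from these entries by giving arbitrary values to the other
variables.

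\begin{lemma}\label{count}
One has $\dim V_K^n\leq N_K^2\prod_{j<K}\dim\calf_j$, and
\begin{eqnarray}
\dim\calf_j & \leq & (n+1)^{2\,(d_j+1)}\qquad\qquad\qquad
\mbox{for } j\geq 1, \label{crude}\\
\dim\calf_j & \leq & (1+2\,n\,N_{j+1}^2)^{1+n/L_j}\qquad\quad
\mbox{for } j\geq 3. \label{fine}
\end{eqnarray}
\end{lemma}

\pf Let ${\cal P}_j$ be the space of functions on $S_j$ which are
polynomials of degree at most $n$ in $z_j,\bar z_j$. Each entry lies
in $\bigotimes{\cal P}_j$. Thus $\calf_j\subset{\cal P}_j$, which
gives (\ref{crude}). Since evaluations at points span the dual of
$\bigotimes_{j'\neq j}{\cal P}_{j'}$, each entry lies in
$\calf_j\otimes\bigotimes_{j'\neq j}{\cal P}_{j'}$. This holds for all
$j$, so each entry lies in $\bigotimes\calf_j$, which is the first
assertion.

\noindent For (\ref{fine}) let ${\cal G}$ be the space of functions on
$S_j$ spanned by $1$ and by the entries, computed in $A_{j+1}$, of the
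alternating words of length at most $n$ in $y_j,y_j^\ast$. Then
$\dim{\cal G}\leq 1+2nN_{j+1}^2$. Apply the second part of
Lemma \ref{normal} with $k=j$, and fix all variables except $z_j$. In
the product (\ref{nf}) the $w_l$ belong to $A_j$ and do not depend on
$z_j$. In the expression of $h_l$ given by Lemma \ref{high} (i), only
the term of index $j$ depends on $z_j$. By (\ref{conn}) the entries of
this term in $A_K$ are constants or are among its entries in
$A_{j+1}$. Thus the entries of $h_l$ lie in ${\cal G}$, and those of
the product lie in ${\cal G}^{\,r}$ with $r\leq 1+n/L_j$.
$\square$\\

\noindent The first bound is the better one for the early stages,
which have few coordinates. The second is the better one for the late
stages, whose coordinates are well screened.

\begin{theorem}\label{growth}
One has $\log\dim V^n=O(n^{8/9}\,\log n\,\log\log n)$.
\end{theorem}

\pf Let $n>L_3$ and let $K\geq 4$ be minimal with $L_K\geq n$. Then
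$L_{K-1}<n$, that is $b_{K-3}<2n+2$. By (\ref{par2}),
$$
K=O(\log\log n)\,,\qquad N_K\leq b_K\leq 128\,(2n+2)^8 .
$$
For $j=1,2$ the bound (\ref{crude}) gives
$\log\dim\calf_j=O(\log n)$. For $3\leq j<K$ we have, by (\ref{par}),
(\ref{par2}) and (\ref{Lk}),
$$
d_j+1\leq b_{j+1}/128\leq b_{j-2}^8\,,\qquad L_j\geq b_{j-2}/4\,,
\qquad N_{j+1}\leq N_K .
$$
We use (\ref{crude}) if $b_{j-2}\leq n^{1/9}$ and (\ref{fine})
otherwise. In both cases
$$
\log\dim\calf_j=O(n^{8/9}\log n)
$$
with an absolute constant. Summing over $j<K$ and using
Lemma \ref{count} and (\ref{step1}) gives the result. $\square$

\section{Measure Theory, Topology and Spectral Geometry of $A$}

\noindent We can now assemble the main result.\\

\noindent {\bf Proof of Theorem \ref{main}}\hspace{0.2cm} By
Propositions \ref{simple} and \ref{generate} the algebra $A$ is
simple, has a unique tracial state $\tau$, and is generated by
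$v,u,y$. Theorem \ref{growth} gives (i), since $8/9<9/10$.
Theorem \ref{rank} and Proposition \ref{lower} give (ii).

\noindent For (iii) note that $A$ is separable, nuclear,
infinite-dimensional and finite. We use the following known facts.
\begin{itemize}
\item[1)] The stable rank of a unital $C^\ast$-algebra satisfies
$\RR\leq 2\,{\rm sr}-1$ \cite{bp}. Hence ${\rm sr}(A)=\infty$.

\item[2)] A simple unital finite $C^\ast$-algebra which absorbs
$\calz$ has stable rank one \cite{ro}. Hence $A$ does not absorb
$\calz$.

\item[3)] A separable simple unital infinite-dimensional
$C^\ast$-algebra absorbs $\calz$ if it has finite nuclear dimension
\cite{wi}, or if it is nuclear and has a unique tracial state and
strict comparison \cite{ms}. Hence $A$ has infinite nuclear dimension
and does not have strict comparison. $\square$
\end{itemize}

\noindent Measure theory does not see the infinite dimension of $A$.
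The spectral geometry defined by a frame, following the construction
of \cite{co89} and \cite{vo}, does see it. Let
${\cal H}=L^2(A,\tau)$, and let $D$ be the self-adjoint operator equal
to $0$ on $\mathbb C\,1$ and to $n$ on $V^n\ominus V^{n-1}$.

\begin{corollary}
(i) The weak closure of $A$ in ${\cal H}$ is the hyperfinite factor of
type II$_1$.

\noindent (ii) The triple $(\bigcup V^n,\,{\cal H},\,D)$ is a spectral
triple, and $e^{-tD}$ is of trace class for all $t>0$.

\noindent (iii) For no frame of $A$ is the triple obtained in this way
finitely summable.
\end{corollary}

\pf The weak closure is a factor because the trace is unique. It is
finite and infinite-dimensional, and it is injective because $A$ is
nuclear. So (i) follows from \cite{co76}.

\noindent Since $V$ is self-adjoint, each $g\in V$ is the sum of three
bounded operators $g_{-},g_0,g_{+}$ which shift the eigenvalue of $D$
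by $-1,0,1$. Thus $[D,g]=g_{+}-g_{-}$ is bounded. As $\tau$ is
faithful, the number of eigenvalues of $D$ which are at most $n$ is
$\dim V^n$. So (ii) and (iii) follow from parts (i) and (ii) of
Theorem \ref{main}. $\square$\\

\noindent It remains to locate the transition. We do not know whether
there is an $\alpha>0$ such that every simple unital $C^\ast$-algebra
with a frame of growth $O(\exp(n^\alpha))$ has finite real rank.
Theorems \ref{rank} and \ref{growth} show that such an $\alpha$ cannot
exceed $8/9$.

\end{document}
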